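# THE LARGEST GAIN FROM COLLECTIVE MEASUREMENTS IN LOCAL QUANTUM ESTIMATION

Claude

*Autonomous unpublished manuscript*

We compare collective measurements on many copies of a $d$-dimensional quantum state with measurements on single copies. We show that (a) at every full-rank state some single-copy measurement retains a fraction $1/\kappa$ of the quantum Fisher information matrix, where $\kappa\le 2d-1$ is explicit and best possible, and (b) for even $d$, the largest factor by which collective measurements can reduce the mean squared error in an $n$-parameter model is exactly $\min(n,2d-1)$. For odd $d$ we determine this factor to within one.

Further, we consider the Nagaoka–Hayashi functional and show that (c) for $d\ge4$ its largest ratio to the Holevo bound exceeds $d+1$ and is at most $d+2$. This disproves a conjecture of Das, Conlon, Suzuki, Yung, Lam and Assad [*Quantum* **9** (2025) 1867] in every dimension $d\ge 4$.

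**1. Introduction.** Several parameters of a quantum state have to be estimated together in interferometry and field sensing [17], in imaging [18] and in state tomography [7]. The experimenter has many copies of the state, and may measure them one at a time or collectively. Collective measurements can be more precise, but they are much harder to carry out. It is therefore important to know how much they can gain.

Helstrom [9] gave a lower bound $C_S$ for the weighted mean squared error in terms of the quantum Fisher information. Holevo [10] gave a sharper bound $C_H$, which collective measurements attain asymptotically [20]. We write $C_{MI}$ for the smallest error attainable on single copies, usually called the most informative bound. The gain from collective measurements is then $C_{MI}/C_H$. Matsumoto [13] showed that there is no gain for pure states.

Gill and Massar [7] obtained a trade-off inequality for single-copy measurements. It leads to a gain of $d+1$ for tomography at the maximally mixed state. For $d\ge3$, the Fisher-symmetric measurements that give this value do not exist at general mixed states [12, 23]. Zhu [22] showed that the Gill–Massar bound for tomography can be approached within a factor of two. Zhou and Chen [21] showed that random measurements come within a constant factor of the quantum Fisher information for well-conditioned states of low rank.

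In general $C_{MI}$ is difficult to compute [8], and it is often replaced by the Nagaoka–Hayashi lower bound $C_{NH}$, a semidefinite program [4]. Conlon et al. [3] recently showed that it is NP-hard to decide whether this bound is attained.

Das et al. [5] studied the largest possible gain. They proved that $C_{NH}/C_H\le n$ for $n$ parameters. For tomography in an orthonormal basis they proved that both $C_{NH}/C_H$ and $C_{MI}/C_H$ are at most $d+2$, and equal $d+1$ at the maximally mixed state. On this basis, and on numerical evidence, they conjectured that every model satisfies

$$C_{NH}/C_H\le\min(n,d+1). \tag{1.1}$$

They expected the true gain to be close to this ratio, but left its maximum undetermined.

In this paper we first find, at every full-rank state, the largest value of $C_{MI}/C_S$. Next, we construct models for which $C_H=C_S$ and this largest value is reached. It follows that the largest gain is $\min(n,2d-1)$ for even $d$, and hence for every system of qubits. This is almost twice the conjectured value.

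Further, we prove that $C_{NH}\le(d+2)C_H$ in every model, that the constant is sharp up to $5/d$, and that (1.1) fails for all $d\ge4$. We do not find the exact maximum of $C_{MI}/C_H$ for odd $d$, nor that of $C_{NH}/C_H$ for $d\ge3$. Whether (1.1) holds for $d=3$ remains open.

One step, Lemma 3.1, is adapted from the theory of crossover designs. Shah, Bose and Raghavarao [16], building on Kiefer [11], bound a competing design by averaging its information matrix over relabelings. They use the concavity of the Schur complement to carry the comparison past the nuisance parameters. Here the measurement plays the part of the design. The relabelings are phase changes of eigenvectors in Section 3 and signed permutations of parameters in Section 4. In both cases the relevant block of the averaged matrix is diagonal and obeys one linear constraint.

**2. Preliminaries.** A *model* consists of a positive definite $d\times d$ matrix $\rho$ of trace one, where $d\ge2$, and linearly independent traceless Hermitian matrices $D_1,\dots,D_n$. The state is $\rho+\sum\theta_jD_j$, and we work at $\theta=0$. Any smooth family of full-rank states has this form to first order. We take $\rho=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$.

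A *measurement* $M$ is a finite family of nonzero nonnegative definite matrices $M_x$ with sum $I$. Its Fisher information and the quantum Fisher information are the real bilinear forms

$$F_M(H,H')=\sum_x\frac{\operatorname{tr}(M_xH)\operatorname{tr}(M_xH')}{\operatorname{tr}(M_x\rho)},\qquad J(H,H')=\sum_{a,b}\frac{2H_{ab}H'_{ba}}{\lambda_a+\lambda_b}$$

on traceless Hermitian matrices. The same letters denote their matrices in the basis $D_1,\dots,D_n$. We use three standard facts:

(a) $F_M\le J$ for every $M$ [2].

(b) Splitting the $M_x$ into terms of rank one does not decrease $F_M$.

(c) Choosing at random among several measurements, and recording the choice, averages their information matrices.

Each $D$ can be written uniquely as $(\rho X+X\rho)/2$ with $X$ Hermitian. Then

$$\operatorname{tr}\rho X=0,\qquad J(D,H)=\operatorname{tr}XH. \tag{2.1}$$

Call Hermitian matrices $X_1,\dots,X_n$ *admissible* if $\operatorname{tr}\rho X_j=0$ and $\operatorname{tr}D_kX_j=\delta_{jk}$. For such a list put $Z=(\operatorname{tr}\rho X_jX_k)$. For a real weight matrix $W\ge0$, $W\neq0$, the four bounds are

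$$\begin{aligned}
C_S&=\operatorname{tr}WJ^{-1},\\
C_H&=\inf\{\operatorname{tr}WV:\ V\text{ real symmetric},\ V\ge Z\},\\
C_{NH}&=\inf\Big\{\sum_{j,k}W_{jk}\operatorname{tr}\rho L_{jk}:\ L_{jk}=L_{kj}=L_{jk}^*,\ (L_{jk})\ge(X_jX_k)\Big\},\\
C_{MI}&=\inf\{\operatorname{tr}WF_M^{-1}:\ F_M\text{ nonsingular}\}.
\end{aligned}$$

The second and third infima also run over admissible lists, and $(L_{jk})$ and $(X_jX_k)$ are block matrices of order $nd$. It is known [4, 5] that

$$C_S\le C_H\le C_{NH}\le C_{MI}. \tag{2.2}$$

Let $R^{MI}_n(d)$ be the supremum of $C_{MI}/C_H$ over all $n$-parameter models and all weights. Let $R^{NH}(d)$ be the supremum of $C_{NH}/C_H$ over all models and weights.

Parameters of weight zero are nuisance parameters. Allowing them does not alter these suprema. Indeed, each bound is the infimum of $\operatorname{tr}WV$ over a fixed set of nonnegative definite matrices $V$, so its value at $W+\varepsilon I$ decreases to its value at $W$ as $\varepsilon\downarrow0$. A positive definite $W$ can in turn be made equal to $I$ by a linear change of parameters, which is the convention of [5].

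LEMMA 2.1. *Suppose that Hermitian matrices $X_1,\dots,X_p$ satisfy*

$$\operatorname{tr}\rho X_j=0,\qquad \operatorname{tr}\rho X_jX_k=\delta_{jk}. \tag{2.3}$$

*Then the matrices $D_j=(\rho X_j+X_j\rho)/2$ are $J$-orthonormal. Extend them to any $J$-orthonormal list $D_1,\dots,D_n$, and let $W=\operatorname{diag}(\omega_1,\dots,\omega_p,0,\dots,0)$. Then $C_H=C_S=\sum\omega_j$.*

PROOF. Orthonormality follows from (2.1), and it gives $C_S=\sum\omega_j$. Define the remaining $X_j$ from the remaining $D_j$ in the same way. By (2.1) the whole list is admissible, and the leading $p\times p$ block of $Z$ is $I$. For each $\delta>0$, the matrix $V=(1+\delta)I_p\oplus tI_{n-p}$ dominates $Z$ when $t$ is large. Thus $C_H\le\sum\omega_j$, and (2.2) gives equality. ∎

We now define the models that will be extremal. Write $d=2m+2$ or $d=2m+3$. For $0<s\le1$ put

$$\rho_s=\alpha I_{d-2}\oplus\beta I_2,\qquad \alpha=1/(d-2+2s),\qquad \beta=s\alpha .$$

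Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Let $q_0=I_2$ and $q_k=i\sigma_k$ be the quaternion units, so that

$$q_\mu^*q_\nu+q_\nu^*q_\mu=2\delta_{\mu\nu}I_2,\qquad \operatorname{tr}q_\mu^*q_\nu=2\delta_{\mu\nu}. \tag{2.4}$$

For $1\le r\le m$ and $0\le\nu\le3$, let $B_{r\nu}$ be the $(d-2)\times2$ matrix with $q_\nu/\sqrt2$ in rows $2r-1,2r$ and zeros elsewhere. If $d$ is odd, let $B_{0k}$, $k=1,2$, have a single nonzero entry, equal to one, in the last row and column $k$. Put

$$X(B)=\frac1{\sqrt{\alpha+\beta}}\begin{pmatrix}0&B\\B^*&0\end{pmatrix},\qquad Y_k=\frac1{\sqrt{2\beta}}\begin{pmatrix}0&0\\0&\sigma_k\end{pmatrix},\quad k=1,2,3 .$$

This is a list of $2d-1$ matrices for either parity of $d$. We have

$$\operatorname{tr}\rho_sX(B)X(B')=\frac{\alpha\operatorname{tr}BB'^*+\beta\operatorname{tr}B^*B'}{\alpha+\beta},$$

and the $B$'s are orthonormal for the complex inner product $\operatorname{tr}B^*B'$. Also $\operatorname{tr}\rho_sX(B)Y_k=0$ and $\operatorname{tr}\rho_sY_kY_l=\delta_{kl}$. Hence the list satisfies (2.3).

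We give weight $1$ to each $Y_k$, weight $1/(1+s)$ to each $X(B_{r\nu})$ and weight $1/(2+2s)$ to each $X(B_{0k})$. We call the resulting model the *quaternionic model*. Its total weight is

$$\tau=3+\frac{2d-4}{1+s}\quad(d\text{ even}),\qquad \tau=3+\frac{2d-5}{1+s}\quad(d\text{ odd}). \tag{2.5}$$

For example, take two qubits and $s=1/3$. Then $\rho_s=\operatorname{diag}(3,3,1,1)/8$ and $\tau=6$. The seven directions are multiples of

$$\sigma_1\otimes I,\qquad \sigma_2\otimes\sigma_k,\qquad (I-\sigma_3)\otimes\sigma_k,\qquad k=1,2,3.$$

Other models with real $Z$, obtained from antiunitary symmetries, are studied by Miyazaki and Matsumoto [14].

**3. Single-copy efficiency at a given state.** This section determines how much of $J$ one measurement can retain in all directions at once. We start with the averaging argument of [16], in the form needed here.

LEMMA 3.1. *Let $W=W_1\oplus0$ with $W_1$ positive definite, and partition all matrices accordingly. Let $G$ be a finite group of orthogonal matrices $g=g_1\oplus g_2$ with $g_1^tW_1g_1=W_1$. For positive definite $F$, put $\bar F=|G|^{-1}\sum_gg^tFg$. Then*

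$$\operatorname{tr}WF^{-1}\ge\operatorname{tr}W\bar F^{-1}\ge\operatorname{tr}W_1\bar F_{11}^{-1}.$$

*In particular, if $W_1=\operatorname{diag}(\omega_j)$, $\bar F_{11}=\operatorname{diag}(f_j)$ and $\sum\omega_jf_j\le1$, then $\operatorname{tr}WF^{-1}\ge(\sum\omega_j)^2$.*

PROOF. Let $F_{11.2}=F_{11}-F_{12}F_{22}^{-1}F_{21}$, so that $\operatorname{tr}WF^{-1}=\operatorname{tr}W_1F_{11.2}^{-1}$. The quantity $z^tF_{11.2}z$ is the minimum over $y$ of the quadratic form of $F$ at $(z,y)$. Hence $F_{11.2}$ is concave in $F$ and is at most $F_{11}$ (see also [15]). Therefore

$$|G|^{-1}\sum_gg_1^tF_{11.2}\,g_1\le\bar F_{11.2}\le\bar F_{11}.$$

The function $C\mapsto\operatorname{tr}W_1C^{-1}$ is convex, decreasing and invariant under $G$. This proves the first assertion. The second follows from the Cauchy–Schwarz inequality $(\sum\omega_j/f_j)(\sum\omega_jf_j)\ge(\sum\omega_j)^2$. ∎

Let $h_{ab}=2\lambda_a\lambda_b/(\lambda_a+\lambda_b)$, and define

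$$\kappa(\rho)=1+\max\Big\{\sum_{a<b}h_{ab}(y_a-y_b)^2:\ y\in\mathbb R^d,\ \sum_a\lambda_ay_a^2=1\Big\}. \tag{3.1}$$

THEOREM 3.2. *Write $\kappa=\kappa(\rho)$.*

(i) *There is a measurement $M^*$, depending only on $\rho$, with $F_{M^*}\ge J/\kappa$. Hence $C_{MI}\le\kappa C_S$ for every model at $\rho$ and every weight.*

(ii) *For some model at $\rho$ and some weight, $C_{MI}=\kappa C_S$.*

(iii) $d+1\le\kappa\le2d-1$.

PROOF. We first compute the averaged information of a rank-one measurement $M_x=\psi_x\psi_x^*$. Put

$$N_{ab}=\sum_x\frac{\lambda_a\lambda_b|\psi_{xa}|^2|\psi_{xb}|^2}{\psi_x^*\rho\psi_x}.$$

Since $\sum_x|\psi_{xa}|^2=1$, the symmetric matrix $N$ has row sums $\lambda_a$.

Let $G$ be the group of diagonal matrices with entries in $\{\pm1,\pm i\}$. It acts by $H\mapsto g^*Hg$ and preserves $J$. A monomial $\bar\psi_a\psi_b\bar\psi_c\psi_e$ survives averaging over $G$ only if $\{a,c\}=\{b,e\}$ as multisets. So the average of $(\psi^*gHg^*\psi)^2$ is

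$$\Big(\sum_aH_{aa}|\psi_a|^2\Big)^2+2\sum_{a<b}|H_{ab}|^2|\psi_a|^2|\psi_b|^2 .$$

Writing $H_{aa}=\lambda_ay_a$ and using the row sums of $N$, we obtain

$$\begin{aligned}
\bar F(H,H)&=\sum_a\lambda_ay_a^2-\sum_{a<b}N_{ab}(y_a-y_b)^2+2\sum_{a<b}N_{ab}\frac{|H_{ab}|^2}{\lambda_a\lambda_b},\\
J(H,H)&=\sum_a\lambda_ay_a^2+2\sum_{a<b}h_{ab}\frac{|H_{ab}|^2}{\lambda_a\lambda_b}.
\end{aligned} \tag{3.2}$$

For (i), define $N^*$ by $N^*_{ab}=h_{ab}/\kappa$ for $a\ne b$, with row sums $\lambda_a$. Taking $y$ in (3.1) to be supported on the coordinate $a$ gives $\sum_{b\ne a}h_{ab}\le(\kappa-1)\lambda_a$. Thus $N^*_{aa}\ge\lambda_a/\kappa=h_{aa}/\kappa$. So $N^*$ is $(h_{ab})/\kappa$ plus a nonnegative diagonal matrix. Moreover,

$$h_{ab}=2\int_0^\infty\lambda_ae^{-t\lambda_a}\,\lambda_be^{-t\lambda_b}\,dt .$$

The finite sums of matrices $vv^t$, with $v$ entrywise nonnegative, form a closed cone. Hence $N^*=\sum_\ell v_\ell v_\ell^t$ for finitely many nonzero vectors $v_\ell$ of this kind.

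Define $\psi_\ell$ by $\psi_{\ell a}=(v_{\ell a}\sum_bv_{\ell b}/\lambda_a)^{1/2}$. Then $\sum_\ell\psi_{\ell a}^2=1$ and $\psi_\ell^*\rho\psi_\ell=(\sum_bv_{\ell b})^2$. The matrices $g\psi_\ell\psi_\ell^*g^*/|G|$, over all $g$ and $\ell$, therefore form a $G$-invariant measurement $M^*$ whose matrix $N$ is $N^*$. By (3.2) and (3.1),

$$F_{M^*}(H,H)-\frac{J(H,H)}\kappa=\frac1\kappa\Big\{(\kappa-1)\sum_a\lambda_ay_a^2-\sum_{a<b}h_{ab}(y_a-y_b)^2\Big\}\ge0 .$$

For (ii), let $y$ attain the maximum in (3.1). Then $\sum\lambda_ay_a=0$, since otherwise subtracting a constant and rescaling would increase the maximum. Take a $J$-orthonormal basis of all traceless Hermitian matrices consisting of diagonal matrices, one of which is $\operatorname{diag}(\lambda_ay_a)$, and two matrices supported on the positions $(a,b),(b,a)$ for each $a<b$.

Give $\operatorname{diag}(\lambda_ay_a)$ weight $1$ and the other diagonal matrices weight zero. Give each of the two matrices for $(a,b)$ weight $h_{ab}(y_a-y_b)^2/2$. These weights are $G$-invariant, and $C_S=\kappa$.

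By (3.2), for any rank-one measurement $\bar F_{11}$ is diagonal, with entries

$$f_0=1-\sum_{a<b}N_{ab}(y_a-y_b)^2,\qquad f_{ab}=N_{ab}/h_{ab}\ \text{ (twice)}.$$

Their weighted sum is exactly one. Lemma 3.1 and fact (b) give $C_{MI}\ge\kappa^2$, and (i) gives equality.

For (iii), the Cauchy–Schwarz inequality gives $h_{ab}(y_a-y_b)^2\le2(\lambda_ay_a^2+\lambda_by_b^2)$. Summing over pairs yields $\kappa-1\le2(d-1)$. On the other hand, the trace of the form in (3.1) relative to $\sum\lambda_ay_a^2$ is $\sum_{a<b}h_{ab}(1/\lambda_a+1/\lambda_b)=d(d-1)$. The form vanishes on constants, so its largest eigenvalue is at least $d$. ∎

The cruder inequality $F\ge J/(2d-1)$ can also be had from measurements supported on pairs of eigenvectors of $\rho$. Such measurements are familiar in tomography (compare [6, 22]), and we do not claim that inequality as new.

**4. The largest gain over all models.** Theorem 3.2(ii) does not by itself give a large gain, because $C_H$ may exceed $C_S$ in the model used there. The quaternionic model removes this difficulty.

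THEOREM 4.1. *Let $1\le n\le d^2-1$. If $d$ is even, then*

$$R_n^{MI}(d)=\min(n,2d-1).$$

*If $d$ is odd, then $\min(n,2d-1)-1\le R_n^{MI}(d)\le\min(n,2d-1)$, with equality on the right for $n\le2d-3$.*

PROOF. Theorem 3.2 and (2.2) give $C_{MI}\le(2d-1)C_H$. The bound by $n$ comes from the usual device of sharing the copies among the parameters. Choose the $D_j$ to be $J$-orthonormal, with $X_j$ as in (2.1). For the measurement in an eigenbasis of $X_j$, the Cauchy–Schwarz inequality gives

$$F(H,H)\ge(\operatorname{tr}X_jH)^2/\operatorname{tr}\rho X_j^2=J(D_j,H)^2 .$$

Choosing $j$ uniformly at random gives $F\ge J/n$ on the span of the $D_j$. Hence $C_{MI}\le nC_S\le nC_H$.

For the lower bounds we use the quaternionic model. Write a vector of $\mathbb C^d$ as $\psi=(u,w)$ with $w\in\mathbb C^2$. Split $u$ into $u_1,\dots,u_m\in\mathbb C^2$ and, if $d$ is odd, a last coordinate $u_0$. The direction belonging to $X(B)$ is $D=\frac12(\alpha+\beta)X(B)$, and that belonging to $Y_k$ is $D=\beta Y_k$. In the two cases,

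$$\psi^*D\psi=\sqrt{\alpha+\beta}\,\operatorname{Re}(u^*Bw),\qquad \psi^*D\psi=\sqrt{\beta/2}\;w^*\sigma_kw .$$

By (2.4), the four vectors $q_\nu w$ are orthogonal in $\mathbb C^2=\mathbb R^4$ and have length $|w|$. This is the property that underlies Alamouti's code [1]. It gives the first of the relations

$$\sum_{\nu=0}^3(\operatorname{Re}u_r^*q_\nu w)^2=|u_r|^2|w|^2,\qquad \sum_{k=1}^3(w^*\sigma_kw)^2=|w|^4,\qquad \sum_{k=1}^2(\operatorname{Re}\bar u_0w_k)^2\le|u_0|^2|w|^2,$$

and the other two are elementary. Since $(\alpha+\beta)/(1+s)=\alpha$, the weights $\omega_j$ of Section 2 satisfy

$$\sum_j\omega_j(\psi^*D_j\psi)^2\le\tfrac12|w|^2\big(\alpha|u|^2+\beta|w|^2\big)=\tfrac12|w|^2\,\psi^*\rho_s\psi .$$

For a rank-one measurement, $\sum_x|w_x|^2=\operatorname{tr}I_2=2$. Dividing by $\psi_x^*\rho_s\psi_x$, summing over $x$ and using fact (b), we find that every measurement satisfies

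$$\sum_j\omega_jF_M(D_j,D_j)\le1. \tag{4.1}$$

If $n\le2d-1$, keep the $n$ directions of largest weight. If $n>2d-1$, keep all of them and add nuisance directions as in Lemma 2.1. Let $\tau_n$ be the total weight. Then $C_H=\tau_n$.

Let $G$ consist of the signed permutations of the parameters of interest that preserve the weights. For any measurement, $\bar F_{11}$ is diagonal, and its entries are the means of $F_M(D_j,D_j)$ over the classes of equal weight. By (4.1) and Lemma 3.1, $C_{MI}\ge\tau_n^2$. Thus

$$C_{MI}/C_H\ge\tau_n .$$

Now let $s\to0$. For even $d$ all $2d-1$ weights tend to one. For odd $d$, two of them tend to $1/2$ and the other $2d-3$ tend to one. The stated bounds follow. ∎

For even $d\ge4$ the gain in the quaternionic model can be found exactly. At $\rho_s$ the nonzero eigenvalues of the form in (3.1) are

$$2+\frac{2d-4}{1+s},\qquad d-2+\frac{4s}{1+s},\qquad \frac{2d-4+4s}{1+s}.$$

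They belong to contrasts within the second block, within the first block and between the blocks, respectively. The first is the largest, so $\kappa(\rho_s)=\tau$. Hence $M^*$ is optimal and

$$C_{MI}/C_H=3+\frac{2d-4}{1+s}.$$

This exceeds $d+1$ for every $s<1$, and so at states arbitrarily close to the maximally mixed one. In the two-qubit example of Section 2 the gain is $6$.

Measuring a fixed number of copies together hardly improves the worst case. Let $C^{(k)}_{MI}$ be $k$ times the value of $C_{MI}$ for $k$ copies of the state.

COROLLARY 4.2. *For $d\ge3$ and each fixed $k$, the supremum of $C_{MI}^{(k)}/C_H$ is at least $2d-4$.*

PROOF. Take the quaternionic model $(\rho',D_j')$ in dimension $d-1$, with total weight $\tau$. Put $\rho=(1-\varepsilon)\oplus\varepsilon\rho'$ and $D_j=0\oplus\sqrt\varepsilon D_j'$. The matrices $0\oplus\varepsilon^{-1/2}X_j'$ satisfy (2.3), so $C_H=\tau$.

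The state of $k$ copies is block diagonal, with one block for each set $S$ of copies lying in the second summand. The law of $S$ does not depend on $\theta$, and recording $S$ first loses no information. Given $S$, the sum $\sum\omega_jF_{jj}$ is at most $1/\varepsilon$ if $|S|=1$, by (4.1). It is always at most $|S|\tau/\varepsilon$, by fact (a) and the additivity of $J$ over copies. Taking the expectation over $S$ gives

$$\sum\omega_jF_{jj}\le k\eta,\qquad \eta=(1-\varepsilon)^{k-1}+\tau\{1-(1-\varepsilon)^{k-1}\}.$$

Lemma 3.1, applied to $F/(k\eta)$ with the same group as before, yields $C^{(k)}_{MI}\ge\tau^2/\eta$. Let $\varepsilon\to0$ and then $s\to0$, and use (2.5) in dimension $d-1$. ∎

**5. The Nagaoka–Hayashi functional.** Since $C_{NH}$ may be smaller than $C_{MI}$, Theorem 4.1 does not yet decide (1.1). Both of our bounds for $C_{NH}$ rest on the next lemma. It is a form of the complete positivity of the maps $A\mapsto(\operatorname{tr}A)I\pm A^t$ (see [19]).

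LEMMA 5.1. *Let $A_1,\dots,A_n$ be $d\times d$ matrices, and let $Z_{jk}=\operatorname{tr}A_jA_k^*$. Let $\mathbb A'$ be the block matrix whose $(j,k)$ block is $A_kA_j^*$. Then*

$$-Z^t\otimes I\le\mathbb A'\le Z^t\otimes I .$$

PROOF. For $v_1,\dots,v_n\in\mathbb C^d$, put $T_{bca}=\sum_k(A_k)_{bc}(v_k)_a$. Then

$$\sum_{j,k}v_j^*A_kA_j^*v_k=\sum_{a,b,c}T_{bca}\overline{T_{acb}} .$$

The modulus of the right side is at most $\sum|T_{bca}|^2=\sum_{j,k}Z_{kj}\,v_j^*v_k$. ∎

THEOREM 5.2. *For every $d$ we have $R^{NH}(d)\le d+2$. For $d\ge4$,*

$$R^{NH}(d)>d+2-\frac3d\quad(d\text{ even}),\qquad R^{NH}(d)>d+2-\frac5d\quad(d\text{ odd}).$$

*In particular, (1.1) is false for every $d\ge4$.*

PROOF. Throughout, $A_j=\rho^{1/2}X_j$, so that the two meanings of $Z$ agree.

For the upper bound, take an admissible list and a real symmetric $V\ge Z$. Transposing gives $V\ge Z^t$. Put

$$L_{jk}=X_jX_k+X_kX_j+V_{jk}\rho^{-1}.$$

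These blocks are Hermitian and symmetric in $j,k$. Multiplying each block of $(L_{jk})-(X_jX_k)$ on both sides by $\rho^{1/2}$ gives $\mathbb A'+V\otimes I$, which is nonnegative definite by Lemma 5.1. So $(L_{jk})$ is feasible. Moreover,

$$(\operatorname{tr}\rho L_{jk})=Z+Z^t+dV\le(d+2)V .$$

Hence $C_{NH}\le(d+2)C_H$.

For the lower bound, let $X_1,\dots,X_p$ satisfy (2.3). Extend the $D_j$ to a $J$-orthonormal basis of all traceless Hermitian matrices. The admissible list is then unique, and it begins with $X_1,\dots,X_p$. For a unit vector $x\in\mathbb R^p$, use the weights $\omega_j=x_j^2$. By Lemma 2.1, $C_H=1$. From now on all indices run from $1$ to $p$.

Put $\mathbb A=(A_jA_k^*)\ge0$ and $K_{jk}=A_jA_k^*-A_kA_j^*$. Since $Z=I$, Lemma 5.1 gives $I-\mathbb A'+\mathbb A\ge0$. Therefore the block matrix

$$\Lambda=\big(x_jx_k(\delta_{jk}I+K_{jk})\big)$$

is nonnegative definite. If $(L_{jk})$ is feasible, then $\mathbb L=(\rho^{1/2}L_{jk}\rho^{1/2})\ge\mathbb A$. The blocks $K_{jk}$ are antisymmetric in $j,k$, while those of $\mathbb L$ are symmetric. Hence

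$$\sum_jx_j^2\operatorname{tr}\rho L_{jj}=\operatorname{tr}\Lambda\mathbb L\ge\operatorname{tr}\Lambda\mathbb A=1+\sum_{j,k}x_jx_kc_{jk},\qquad c_{jk}=\tfrac12\operatorname{tr}K_{jk}^*K_{jk}.$$

The last equality comes from adding the $(j,k)$ and $(k,j)$ terms and using $K_{jk}^*=-K_{jk}$. Choosing $x$ to be a leading eigenvector of $c=(c_{jk})$, we get

$$R^{NH}(d)\ge1+\lambda_{\max}(c). \tag{5.1}$$

We apply this at $\rho_s$ to the $2d-1$ matrices of the quaternionic model together with

$$Y_0=\frac{(0\oplus I_2)-2\beta I}{\sqrt{2\beta(1-2\beta)}} .$$

This list of $2d$ matrices still satisfies (2.3). As $s\to0$,

$$\rho_s^{1/2}X(B)\to\begin{pmatrix}0&B\\0&0\end{pmatrix},\qquad \rho_s^{1/2}Y_k\to\frac1{\sqrt2}\begin{pmatrix}0&0\\0&\sigma_k\end{pmatrix},\quad k=0,1,2,3,$$

where $\sigma_0=I_2$. By continuity, (5.1) holds for the matrix $c$ computed from these limits, which we again call $A_j$.

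Group the limits according to the rows they occupy. There is one group of four for each $r=1,\dots,m$, one group of four for the $Y_k$ and, for odd $d$, one group of two for the $B_{0k}$. The diagonal of $c$ is zero, and its other entries are as follows:

- If $j,k$ lie in different groups, then $A_jA_k^*$ and $A_kA_j^*$ have disjoint supports. Thus $c_{jk}=\operatorname{tr}A_j^*A_jA_k^*A_k$. One of $A_j^*A_j$ and $A_k^*A_k$ is $0\oplus\frac12I_2$, and the other has trace one and is supported in the same block. So $c_{jk}=1/2$.
- Within the group for $r$, the nonzero block of $K_{jk}$ is $\frac12(q_\mu q_\nu^*-q_\nu q_\mu^*)=q_\mu q_\nu^*$. So $c_{jk}=1$.
- Within the group of the $Y_k$, the nonzero block is half a commutator of the $\sigma_k$. So $c_{jk}=1$ among $Y_1,Y_2,Y_3$, and $c_{jk}=0$ between $Y_0$ and these three.
- Between $B_{01}$ and $B_{02}$ we have $A_jA_k^*=0$. So $c_{jk}=0$.

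The row sums of $c$ are therefore $d+1$ for each $B_{r\nu}$, $d$ for each of $Y_1,Y_2,Y_3$, $d-2$ for $Y_0$, and $d-1$ for each $B_{0k}$. Their mean is $d+1-3/d$ for even $d$ and $d+1-5/d$ for odd $d$. The row sums are not all equal, so the constant vector is not an eigenvector, and $\lambda_{\max}(c)$ is strictly larger than this mean. Now (5.1) completes the proof. ∎

Table 1 collects the results for small $d$, with $R^{MI}(d)=\max_nR_n^{MI}(d)$. The lower bounds for $R^{NH}(2)$ and $R^{NH}(3)$ are from [5].

TABLE 1. *Largest ratios to the Holevo bound*

| $d$ | Conjectured value $d+1$ | $R^{NH}(d)$ | $R^{MI}(d)$ |
|---|---|---|---|
| 2 | 3 | 3 | 3 |
| 3 | 4 | in $[4,5]$ | in $[4,5]$ |
| 4 | 5 | in $(5.25,6]$ | 7 |
| 5 | 6 | in $(6,7]$ | in $[8,9]$ |
| 6 | 7 | in $(7.5,8]$ | 11 |
| 8 | 9 | in $(9.625,10]$ | 15 |
| 16 | 17 | in $(17.8125,18]$ | 31 |

Theorem 5.2 also shows that $C_{MI}/C_{NH}\ge\tau/(d+2)$ in the quaternionic model. This lower bound tends to two as $s\to0$ and $d\to\infty$. Thus $C_{NH}$, although close to $C_{MI}$ in the random models examined in [8], misses about half of the largest gain.
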